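\documentclass{cernrep}
\usepackage[T1]{fontenc}
\usepackage{amsmath}
\newcommand{\GeV}{\,\mathrm{GeV}}
\newcommand{\iTeV}{\,\mathrm{TeV}^{-1}}
\newcommand{\fb}{\,\mathrm{fb}}

\begin{document}
\title{LHC limits on axion-like particles from inclusive photon fusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We recast the ATLAS Run 2 search for diphoton resonances of mass 66--110 GeV as a limit on axion-like particles coupling only to photons. The limit is $1/\Lambda<0.28\iTeV$ throughout this range and $1/\Lambda<0.11\iTeV$ at the most sensitive mass. At that mass it either improves on the best heavy-ion limit by a factor of 1.5--2.6 or lies beyond the reach of the heavy-ion searches. The same calculation gives $1/\Lambda<0.07\iTeV$ at 400 GeV, more than twice as strong as the limit from proton tagging.
\end{abstract}

\maketitle

\section{Introduction}

ATLAS has searched its full Run 2 proton-proton (p-p) data set, $140\fb^{-1}$ at $\sqrt s=13$ TeV, for narrow diphoton resonances between 66 and 110 GeV~\cite{low}. This window overlaps the region where ultra-peripheral Pb-Pb collisions give the leading limits on axion-like particles (ALPs). Knapen, Lin, Lou and Melia proposed the heavy-ion search~\cite{KLLM1} and extracted a first limit from $480\,\mu\mathrm{b}^{-1}$ of data~\cite{KLLM2}. ATLAS~\cite{ATLASPb} and CMS~\cite{CMSPb} have since superseded it. Here we show that the p-p data go beyond these results at the upper end of their mass range, without any additional ALP coupling.

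The reason is that the coherent photon flux of a lead ion falls exponentially with energy, while the flux of a proton falls slowly. Between 66 and 100 GeV the Pb-Pb signal drops by a factor of four and the p-p signal by 20\%. An inclusive search also allows both protons to break up. This roughly triples the flux of each, and no rapidity gap has to survive.

We use the Lagrangian of Ref.~\cite{KLLM2},
\begin{equation}\label{eq:lag}
\mathcal L_a=\frac12(\partial a)^2-\frac12m_a^2a^2-\frac14\frac a\Lambda F\widetilde F ,
\qquad \widetilde F^{\mu\nu}=\tfrac12\epsilon^{\mu\nu\rho\sigma}F_{\rho\sigma},
\end{equation}
with $\mathrm{Br}(a\to\gamma\gamma)=1$. Near our limits in the 66--110 GeV window, the width $\Gamma=m_a^3/(64\pi\Lambda^2)$ is below 1 MeV and the decay is prompt. The results also hold for a scalar. In this window they hold as well for the hypercharge operator $-aB\widetilde B/(4\cos^2\theta_W\Lambda)$, weakened by at most 8\% (Appendix~\ref{app:acc}).

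We first recall the existing constraints. With $2.2\,\mathrm{nb}^{-1}$ of Pb-Pb data, ATLAS excludes cross sections above 2--70 nb, or $1/\Lambda$ above $0.06$--$0.3\iTeV$, for $6\GeV<m_a<100\GeV$~\cite{ATLASPb}. CMS improves on this at 5--10 GeV~\cite{CMSPb}, and the most recent advances concern still lower masses~\cite{LHCb,Knapen26}. Current surveys list the heavy-ion limits as the strongest up to 90--100 GeV~\cite{surveys}. From 150 to 1600 GeV, ATLAS uses proton tagging to obtain limits of $0.04$--$0.09\iTeV$ on $f^{-1}=1/(4\Lambda)$, that is, $0.16$--$0.36\iTeV$ on $1/\Lambda$~\cite{AFP}.

The idea of bounding Eq.~\eqref{eq:lag} with inclusive diphoton data is due to Ref.~\cite{JJS}. The closest earlier result is the recast of the 8 TeV search~\cite{Run1} in Ref.~\cite{KLLM1}, which is weaker than the ATLAS Pb-Pb limit where the two overlap. The importance of inelastic photons was stressed in studies of the 750 GeV excess~\cite{750}. We take the structure-function description of the flux from Refs.~\cite{Budnev,LUX,HL}; it was applied to semi-exclusive ALP production in Ref.~\cite{HLT}. What we add is the fiducial rate for the Run 2 selection, including the ALP recoil, and the limits that follow from it.

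We use the model-independent analysis of Ref.~\cite{low}. It classifies events only by photon conversions and reports a 95\% CL limit $\sigma_{95}(m_a)$ on the fiducial cross section, which ranges from 8 to 53 fb. We impose all of its kinematic requirements on the signal:
\begin{enumerate}
\item Both photons have $E_T/m_{\gamma\gamma}>22/58$, which implies $E_T>22$ GeV.
\item Both photons have $|\eta|<2.37$ and lie outside $1.37<|\eta|<1.52$.
\end{enumerate}
The photon flux is computed in Appendix~\ref{app:flux} from a published fit to electron-proton data, and the acceptance in Appendix~\ref{app:acc}. No event simulation is involved: the integrals are short quadratures whose entries we tabulate. To within 2\%, the result for 66--110 GeV is described by
\begin{equation}\label{eq:signal}
\sigma_{\rm fid}=7.4\fb\,\left(\frac{10\,\mathrm{TeV}}{\Lambda}\right)^{2}\left(\frac{100\GeV}{m_a}\right)^{1/2}.
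\end{equation}
Requiring $\sigma_{\rm fid}<\sigma_{95}$ gives our main result,
\begin{equation}\label{eq:limit}
\boxed{\;\frac1\Lambda<0.117\iTeV\left(\frac{m_a}{100\GeV}\right)^{1/4}
\left(\frac{\sigma_{95}(m_a)}{10\fb}\right)^{1/2}\;}
\qquad(95\%\ \mathrm{CL}).
\end{equation}
We estimate the uncertainty of the signal at 15\%, or 8\% on the coupling, and quote limits for the nominal signal.

\begin{table}[t]
\centering
\caption{Signal rates for $\Lambda=10$ TeV and limits on $1/\Lambda$ in TeV$^{-1}$. The two p-p rows use the largest and smallest ATLAS cross section limits; at any given mass the observed limit lies between them. The p-p limit is stronger than the Pb-Pb benchmark whenever $\sigma_{95}<\sigma_*$.}
\label{tab:limits}
\begin{tabular}{lccccc}
\hline\hline
$m_a$ [GeV] & 66 & 80 & 90 & 100 & 110\\
\hline
$\sigma_{\rm fid}$ [fb] & 9.1 & 8.3 & 7.8 & 7.4 & 7.0\\
p-p limit for $\sigma_{95}=53$ fb & 0.24 & 0.25 & 0.26 & 0.27 & 0.28\\
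p-p limit for $\sigma_{95}=8$ fb & 0.094 & 0.098 & 0.101 & 0.104 & 0.107\\
\hline
$\sigma_{\rm PbPb}$ [nb] & 1.02 & 0.570 & 0.385 & 0.264 & --\\
Pb-Pb benchmark (2 nb) & 0.140 & 0.187 & 0.228 & 0.275 & --\\
break-even value $\sigma_*$ [fb] & 18 & 29 & 41 & 56 & --\\
\hline\hline
\end{tabular}
\end{table}

Table~\ref{tab:limits} compares Eq.~\eqref{eq:limit} with a benchmark chosen to favour the heavy-ion search. We grant that search its best published cross section limit, 2 nb, at every mass, and convert it with a flux that neglects hadronic absorption (Appendix~\ref{app:Pb}). At 100 GeV the benchmark agrees with the endpoint $0.3\iTeV$ quoted by ATLAS. The data used in Ref.~\cite{KLLM2} correspond to $3/(0.9\times0.48\,\mathrm{nb}^{-1})=6.9$ nb, a limit on the coupling 1.9 times weaker than the benchmark. Our gain over the benchmark is
\begin{equation}\label{eq:gain}
\sqrt{\sigma_*/\sigma_{95}}\,,\qquad \sigma_*=2\,\mathrm{nb}\times\sigma_{\rm fid}/\sigma_{\rm PbPb}.
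\end{equation}

We use only the extreme values of $\sigma_{95}$ stated by ATLAS and have not digitised its curve. Inserting that curve in Eq.~\eqref{eq:limit} gives the limit mass by mass. Two conclusions do not depend on its shape.

First, at the mass where $\sigma_{95}=8$ fb, the limit is $1/\Lambda<0.11\iTeV$. Wherever this mass lies, the limit is the strongest we know of. The gain is 1.5 at 66 GeV and rises to 2.6 at 100 GeV, above which there is no heavy-ion limit. The figure of 2 nb is rounded: three events at the ATLAS plateau efficiency of 80\% would give 1.7 nb. Taking this value and also lowering our signal by 15\% leaves a gain of 1.3--2.2.

Second, $1/\Lambda<0.28\iTeV$ holds at every mass from 66 to 110 GeV. Even this worst case matches the heavy-ion limit at 100 GeV, and it continues that level of exclusion to 110 GeV.

We expect the improvement to cover most masses above 80 GeV. At 90 GeV, ATLAS reports $b=3.9\times10^4$ background events per GeV. With a resolution $\delta_m\simeq1.3$ GeV, the statistical error on a peak is $(2\sqrt\pi\,\delta_mb)^{1/2}\simeq430$ events, or 5 fb for an efficiency of 0.6. The break-even value at this mass is eight times larger. This estimate omits the uncertainty of the background fit and is not used in our limits.

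The calculation also applies to the ATLAS high-mass search~\cite{high}. Its fiducial cuts, $E_T/m_{\gamma\gamma}>0.3,\,0.25$ and $|\eta|<2.37$, are looser than ours. We find signals of at least 5.3 fb at 160 GeV and 2.4 fb at 400 GeV for $\Lambda=10$ TeV. The observed limits at these masses are 12.5 fb and 1.1 fb, so that
\begin{equation}\label{eq:high}
1/\Lambda<0.15\iTeV\quad(m_a=160\GeV),\qquad
1/\Lambda<0.068\iTeV\quad(m_a=400\GeV).
\end{equation}
The second limit is 2.3 times stronger than the best value reached at any mass in Ref.~\cite{AFP}.

In summary, inclusive photon fusion in existing p-p data improves on the heavy-ion limits at the top of their mass range and extends them upward. Below 66 GeV we obtain no improvement. About a fifth of the signal has a recoil below 1 GeV, which the inclusive search does not exploit, so a dedicated low-recoil category would be worth an experimental study.

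\appendix

\section{The photon-photon luminosity}\label{app:flux}

For two real photons, $\hat\sigma=(8\pi^2\Gamma/m_a)\,\delta(\hat s-m_a^2)=\sigma_0m_a^2\,\delta(\hat s-m_a^2)$, where
\begin{equation}
\sigma_0=\frac{\pi}{8\Lambda^2}=1529\fb\,\left(\frac{10\,\mathrm{TeV}}{\Lambda}\right)^2 .
\end{equation}
We also need the case in which a real photon $k$ absorbs a photon $q$ of arbitrary virtuality $Q^2=-q^2$, emitted by a proton $P$. Let $x'$ be the Bjorken variable, and define
\[
x=\frac{k\cdot q}{k\cdot P}=\frac{m_a^2+Q^2}{2k\cdot P},\qquad z=\frac{x}{x'} .
\]
Averaged over the polarization of $k$, the squared ALP vertex is $-(k\cdot q)^2g_\perp^{\mu\nu}/(2\Lambda^2)$, where $g_\perp$ projects orthogonally to $k$ and $q$. A scalar gives the same tensor. Since $-g_\perp^{\mu\nu}P_\mu P_\nu=Q^2(1-z)/x^2-m_p^2$, contraction with the hadronic tensor gives
\begin{equation}
-g_\perp^{\mu\nu}W_{\mu\nu}=\frac{x'}{x^2}\,\mathcal K,\qquad
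\mathcal K=\Big(2-2z+z^2+\frac{2x^2m_p^2}{Q^2}\Big)F_2(x',Q^2)-z^2F_L(x',Q^2).
\end{equation}
The propagator, flux and phase space supply a factor proportional to $dQ^2dx'/[Q^2x'^2(k\cdot P)^2]$. All powers of $x$ cancel, leaving $\mathcal K\,d\ln Q^2\,d\ln x'$. Fixing the constant by the equivalent photon limit $Q\ll m_a$, we obtain
\begin{equation}\label{eq:n}
\frac{d\sigma(\gamma p\to aX)}{d\ln Q^2}=\sigma_0\,n(x,Q),\qquad
n(x,Q)=\frac{\alpha\, r(Q)}{2\pi}\int_x^{z_{\max}}\frac{dz}z\,\mathcal K .
\end{equation}
Here $z_{\max}=1-x^2m_p^2/Q^2$. The factor $r=\alpha(Q)^2/\alpha^2$ accounts for vacuum polarization, with $\Lambda$ defined for real photons. The function $n$ is the integrand of the photon distribution of Ref.~\cite{LUX}, but Eq.~\eqref{eq:n} involves no expansion in $Q/m_a$.

In a p-p collision we let $Q$ be the larger of the two virtualities. We treat the other photon as real, with flux $N(x,Q)=\int^{Q^2}d\ln Q'^2\,n(x,Q')$. Then
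\begin{equation}\label{eq:pp}
\frac{d\sigma}{dy\,d\ln Q^2}=\sigma_0\big[n(x_1,Q)N(x_2,Q)+N(x_1,Q)n(x_2,Q)\big],\qquad
x_{1,2}=\frac{Me^{\pm y}}{\sqrt s},
\end{equation}
with $M^2=m_a^2+Q^2$. The approximation fails only when both virtualities are large and comparable. That region has relative weight of order $(n/N)^2$, about 1\%.

The elastic part of $N$ is~\cite{Budnev}
\begin{equation}
N_{\rm el}=\frac\alpha\pi\int_{Q^2_{\min}}^\infty\frac{dQ^2}{Q^2}
\left[(1-x)\Big(1-\frac{Q^2_{\min}}{Q^2}\Big)\frac{1+\mu_p^2\tau}{1+\tau}+\frac{\mu_p^2x^2}2\right]
\Big(1+\frac{Q^2}{0.71\GeV^2}\Big)^{-4},
\end{equation}
where $Q^2_{\min}=x^2m_p^2/(1-x)$, $\tau=Q^2/4m_p^2$ and $\mu_p^2=7.8$.

For the inelastic part we take $F_2$ from the ALLM97 fit, Eqs.~(1)--(6) and Table~2 of Ref.~\cite{ALLM}. We continue it down to the pion threshold as an average over the resonances, a region which supplies about 6\% of $N$. We omit $Q^2\lesssim0.03\GeV^2$, neglect $x^2m_p^2/Q^2$, and set $F_L=F_2/4$, at the high end of the measured ratio. Above $Q_0^2=10^3\GeV^2$ we freeze $F_2$ and $r$. This underestimates the luminosity, because $F_2$ grows with $Q^2$ at the values $x'\lesssim0.1$ that dominate it.

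On the grid $x_k=e^{-k}$, the trapezoidal rule gives
\begin{equation}\label{eq:sum}
n(x_k,Q)=\frac{\alpha r}{2\pi}\sum_{j=1}^k w_{k-j}F_2(x_j,Q^2),\qquad
w_0=\tfrac38,\quad w_{i>0}=2-2e^{-i}+\tfrac34e^{-2i}.
\end{equation}
We integrate over $\ln Q^2$ in the same way, with step $\ln10$ and half weight at $Q_0^2$. Table~\ref{tab:flux} lists the inputs and the results $N_0=N(x,Q_0)$ and $n_0=n(x,Q_0)$. For $Q>Q_0$ we have $N=N_0+n_0L$, where $L=\ln(Q^2/Q_0^2)$.

\begin{table}[h]
\centering
\caption{$F_2(e^{-k},Q^2)$ from ALLM97 (upper block, $Q^2$ in GeV$^2$) and the photon flux (lower block). $N_0$ includes $N_{\rm el}$.}
\label{tab:flux}
\begin{tabular}{lccccccccc}
\hline\hline
 & $r$ & $k=1$ & 2 & 3 & 4 & 5 & 6 & 7 & 8\\
\hline
$Q^2=0.1$  & 1.02 & 0     & 0.141 & 0.117 & 0.097 & 0.086 & 0.081 & 0.080 & 0.084\\
$Q^2=1$    & 1.03 & 0.267 & 0.330 & 0.306 & 0.288 & 0.293 & 0.322 & 0.369 & 0.433\\
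$Q^2=10$   & 1.05 & 0.227 & 0.376 & 0.412 & 0.469 & 0.573 & 0.723 & 0.925 & 1.19\\
$Q^2=10^2$ & 1.07 & 0.188 & 0.372 & 0.493 & 0.668 & 0.907 & 1.22  & 1.64  & 2.19\\
$Q^2=10^3$ & 1.10 & 0.148 & 0.309 & 0.496 & 0.752 & 1.07  & 1.49  & 2.05  & 2.79\\
\hline
$10^3N_{\rm el}$ & & 0.67 & 3.34 & 7.53 & 12.3 & 17.0 & 21.7 & 26.4 & 31.1\\
$10^3N_0$        & & 1.47 & 7.71 & 18.2 & 31.2 & 46.2 & 64.0 & 85.6 & 112\\
$10^3n_0$        & & 0.07 & 0.41 & 1.11 & 2.27 & 4.05 & 6.62 & 10.2 & 15.2\\
\hline\hline
\end{tabular}
\end{table}

As a check, the table gives $\sum_ke^{-k}N(x_k,m_Z)=4.15\times10^{-3}$. Dividing by $\alpha(m_Z)/\alpha=1.07$ to match the usual convention, photons carry 0.39\% of the proton momentum. This is slightly below the 0.42\% of the global fit~\cite{NNPDF}, as expected from our omissions.

We will need the central luminosity
\begin{equation}
\ell(M,Q)=\int_{-2}^2dy\,N(x_1,Q)N(x_2,Q),
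\end{equation}
which equals $A+BL+CL^2$ for $Q>Q_0$. At $M=\sqrt s\,e^{-k}$, Simpson's rule gives $\ell=\frac23(N_k^2+4N_{k-1}N_{k+1}+N_{k-2}N_{k+2})$ with $N_k=N(x_k,Q)$. The coefficients are
\begin{equation}\label{eq:ABC}
\begin{array}{c|cccc}
M\ [\mathrm{GeV}] & 32.2 & 87.6 & 238 & 647\\ \hline
10^3A & 15.6 & 7.79 & 3.22 & 0.908\\
10^3B & 3.23 & 1.375 & 0.479 & 0.114\\
10^3C & 0.162 & 0.0585 & 0.0172 & 0.0035
\end{array}
\end{equation}
For other masses we interpolate their logarithms polynomially in $\ln M$.

\section{Details of the acceptance}\label{app:acc}

Equal $E_T$ cuts on two decay products make the acceptance fall linearly with the recoil~\cite{SS}, so the recoil must be kept. Let the ALP have $p_T=v\,m_a$ along the $x$ axis, and let $\hat n$ be the decay direction in its rest frame. The softer photon has
\[
E_T^2=\tfrac14m_a^2\Big[\big(\sqrt{1+v^2}-v|\hat n_x|\big)^2-\hat n_z^2\Big].
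\]
For an isotropic decay, $c=|\hat n_x|$ is uniform and $\hat n_z=\sqrt{1-c^2}\sin\psi$ with $\psi$ uniform. With $\kappa=44/58$, the first cut is therefore passed with probability
\begin{equation}\label{eq:f}
f(v)=\frac2\pi\int_0^1dc\,\arcsin\sqrt{\left[\frac{(\sqrt{1+v^2}-vc)^2-\kappa^2}{1-c^2}\right]_0^1}\;,
\end{equation}
where $[\,\cdot\,]_0^1$ clips its argument to the unit interval. At small recoil $f\simeq f_0-0.74v$, with $f_0=\sqrt{1-\kappa^2}=0.6515$. In terms of $u=\ln v^2$,
\begin{equation}\label{eq:ftab}
\begin{array}{c|cccccccccc}
u & -6 & -5 & -4 & -3 & -2 & -1 & 0 & 1 & 2 & 3\\ \hline
f & .614 & .589 & .545 & .463 & .305 & .290 & .417 & .590 & .734 & .834
\end{array}
\end{equation}
The exact recoil is $p_T=Q\sqrt{1-z}$. In the cuts we neglect $z$, so that $v=Q/m_a$ and $y$ is the ALP rapidity. Shifting $u$ by the mean value $\langle\ln(1-z)\rangle\simeq-0.5$ would raise the final rate by 1--2\%.

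For the second cut, note that at zero recoil the photons have $\eta=y\pm\eta_*$, with $\tanh\eta_*$ uniform on $[0,f_0]$. The mean of $\eta_*$ is 0.35, so the condition $|y|<2.37-\eta_*$ is equivalent to $|y|<2$ to better than 1\%. With recoil, the larger excursion obeys $\tanh\eta_*=|\hat n_z|/(\sqrt{1+v^2}-vc)$, and its mean over accepted decays stays below 0.5. The resulting loss is at most about 5\% of the events with $v>0.7$, which are a fifth of the signal. We therefore use $|y|<2$ throughout.

Next consider the calorimeter gaps. At $M=87.6$ GeV the product $N(x_1)N(x_2)$, normalised to one at $y=0$, is 0.94 at $y=1$ and 0.73 at $y=2$, with integral 3.65. A photon at $\eta=1.45$ comes equally often from $y\simeq1.1$ and from the forward side. In the latter case its partner is accepted with probability 0.66, at $y\simeq1.7$. The photon density at the gap is thus $\frac12(0.92+0.66\times0.81)=0.73$. The gaps have total width 0.30 and remove a fraction $2\times0.30\times0.73/3.65=0.12$ of the events.

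The limit $\sigma_{95}$ is already corrected for detector efficiency, with an uncertainty covering five production modes. Like any fiducial recast, ours assumes that this correction carries over. One difference is that an event with few tracks may be assigned to a pile-up vertex. Photon pointing limits the displacement to $\delta z\sim2$ cm, which shifts the mass by $\Delta\lesssim m_a\,\delta z/2R\simeq0.007m_a$ for a calorimeter radius $R\simeq1.5$ m. A Gaussian fit then recovers a fraction $(1+\Delta^2/2\delta_m^2)^{-1/2}\gtrsim0.93$ of these events. We allow an overall factor of 0.95 for this effect and for isolation.

Let a prime denote $\partial/\partial\ln Q^2$ at fixed $M$. With $\varepsilon=0.88\times0.95$, Eq.~\eqref{eq:pp} becomes
\begin{equation}\label{eq:master}
\sigma_{\rm fid}=\varepsilon\sigma_0\int du\,f\,\ell'(M,Q),\qquad Q^2=m_a^2e^u,\quad M^2=m_a^2(1+e^u).
\end{equation}
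We evaluate this with three simplifications, each of which lowers the rate.

First, we discard $u>u_{\max}=3$. Second, for $m_a\le110$ GeV and $u\le3$, Eq.~\eqref{eq:ABC} gives $\ell'(M,Q)\ge(m_a/M)^p\,\ell'(m_a,Q)$ with $p=1.3$. The largest effective exponent is 1.28, reached at $m_a=110$ GeV and $u=3$. Adding and subtracting $f_0\ell(m_a,m_a)=f_0\int_{u<0}du\,\ell'(m_a,Q)$, we find
\begin{equation}
\frac{\sigma_{\rm fid}}{\varepsilon\sigma_0}\ge f_0\,\ell(m_a,m_a)+\int_{-\infty}^{u_{\max}}du\,h(u)\,\ell'(m_a,Q),
\qquad h=\frac{f}{(1+e^u)^{p/2}}-f_0\,\theta(-u).
\end{equation}
Third, in the remaining integral we continue $\ell'=B+2CL$ below $Q_0$. There $h$ is negative and the continuation overestimates $\ell'$. For example, at $M=87.6$ GeV and $Q^2=100$ and $10\GeV^2$ it gives $10^3\ell'=1.11$ and 0.84, against 1.08 and 0.70 from Eq.~\eqref{eq:sum}. Smaller $Q$ affects the rate by less than 1\% through this integral. The result is
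\begin{equation}\label{eq:closed}
\sigma_{\rm fid}\ge\varepsilon\sigma_0\big[f_0\ell+c_1\ell'+c_2\ell''\big]_{M=Q=m_a},\qquad
c_j=\int_{-\infty}^{u_{\max}}du\,u^{j-1}h(u).
\end{equation}
The trapezoidal rule applied to Eq.~\eqref{eq:ftab}, with $h=-0.038\,e^{(u+6)/2}$ for $u<-6$, gives $c_1=-0.83$ and $c_2=4.06$.

At 160 and 400 GeV we keep the tighter $E_T$ cut and take $u_{\max}=0$ and $p=1.6$, which gives $c_1=-1.49$ and $c_2=3.32$. Here $\varepsilon=0.95$, since the fiducial region of Ref.~\cite{high} has no gap. For $\Lambda=10$ TeV, Eq.~\eqref{eq:closed} then yields
\begin{equation}
\begin{array}{c|ccccc|cc}
m_a\ [\mathrm{GeV}] & 66 & 80 & 90 & 100 & 110 & 160 & 400\\ \hline
10^3\ell   & 12.46 & 11.36 & 10.67 & 10.05 & 9.49 & 7.49 & 3.16\\
10^3\ell'  & 2.02 & 1.74 & 1.58 & 1.44 & 1.33 & 0.943 & 0.318\\
10^3\ell'' & 0.159 & 0.129 & 0.114 & 0.101 & 0.090 & 0.058 & 0.016\\ \hline
\sigma_{\rm fid}\ [\mathrm{fb}] & 9.06 & 8.29 & 7.80 & 7.36 & 6.97 & 5.33 & 2.38
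\end{array}
\end{equation}
These are the rates used in Eqs.~\eqref{eq:signal} and \eqref{eq:high}. We assign uncertainties of 10\% to the structure functions, 5\% to the quadratures and kinematic approximations, and 10\% to the transfer of the detector efficiency. In quadrature they give the 15\% quoted above.

Finally, for the $B\widetilde B$ operator the virtual boson can also be a $Z$. For each quark chirality this replaces the charge by
\[
e_q\to e_q-\rho\,\frac{T_3-e_q\sin^2\theta_W}{\cos^2\theta_W},\qquad \rho=\frac{Q^2}{Q^2+m_Z^2}.
\]
Summed over chiralities, the rate is multiplied by $1-0.37\rho+0.27\rho^2\ge0.87$ for up-type quarks and by $1-1.35\rho+1.41\rho^2\ge0.67$ for down-type quarks. A third of the signal has $Q>30$ GeV, and the loss from smaller $Q$ is below 2\%. For $m_a\le110$ GeV the decay $a\to Z\gamma$ costs less than another 2\%. The rate thus falls by at most 14\%, and the limit weakens by at most 8\%. We have left out $Z\to a\gamma$, which adds to the signal.

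\section{The heavy-ion benchmark}\label{app:Pb}

The factorized Pb-Pb cross section of Ref.~\cite{KLLM1} is
\begin{equation}
\sigma_{\rm PbPb}=\sigma_0\Big(\frac{2Z^2\alpha}\pi\Big)^2\int dy\,\phi(\xi e^y)\,\phi(\xi e^{-y}),\qquad
\phi(t)=tK_0K_1-\frac{t^2}2\big(K_1^2-K_0^2\big),
\end{equation}
where $K_i=K_i(t)$, $Z=82$ and $\xi=m_a/2E_R$. At $\sqrt{s_{NN}}=5.02$ TeV, with a nuclear radius $R_A=7.1$ fm, we have $E_R=\gamma/R_A=74.3$ GeV. The trapezoidal rule with step $1/2$ gives 0.681, 0.382, 0.258 and 0.177 for the integral at $m_a=66$, 80, 90 and 100 GeV, and hence the entries in Table~\ref{tab:limits}. The \texttt{STARlight} rate, which includes absorption, is up to 20\% lower~\cite{KLLM1}. Using it would weaken the benchmark and increase the gain in Eq.~\eqref{eq:gain}.

\end{document}
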